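\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section} \numberwithin{thm}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\E}{\widetilde{E}}
\newcommand{\Q}{\mathcal{Q}}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Global solutions of the boson star equation]{Global solutions of
infinite energy for the boson star equation below the Chandrasekhar mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $L^2$-critical boson star equation on $\R^3$ is globally
well-posed in $H^s$ for every $s\ge\frac14$ when the mass is below the
Chandrasekhar limit. No symmetry is assumed, and in the defocusing case the
mass is arbitrary. This is the whole range of $s$ in which a smooth flow can
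exist. The global result was known for $s\ge\frac12$. We also show that an
$H^{1/4}$ solution which blows up must concentrate the Chandrasekhar mass. The
main tool is an almost conservation law with a logarithmic loss. At the
endpoint we absorb this loss by running two modified energies together, at a
frequency selected by the pigeonhole principle.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the boson star equation on $\R^3$
\begin{equation}\label{eq}
 iu_t=\Lambda u-\kappa\left(|x|^{-1}*|u|^2\right)u,\qquad
 \Lambda:=\sqrt{m^2-\Delta},
\end{equation}
with $u(0)=u_0\in H^s(\R^3)$. Here $m\ge0$ and $\kappa=\pm1$. The focusing case
$\kappa=1$ is the mean field model for relativistic bosons with gravitational
interaction \cite{ly,es}. We write
\[
 V[f,g]:=|x|^{-1}*(f\bar g),\qquad V[f]:=V[f,f],\qquad
 U(f):=\int_{\R^3}V[f]\,|f|^2\,dx .
\]
By an $H^s$ solution on a compact interval $J$ we mean a function
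$u\in C(J;H^s)$ which has $V[u]u\in L^1(J;H^s)$ and satisfies \eqref{eq}. Such
solutions conserve the \textit{mass}
\[
 M(u):=\|u\|_{L^2}^2,
\]
and $H^{1/2}$ solutions also conserve the \textit{energy}
\[
 E(u):=\langle\Lambda u,u\rangle-\frac\kappa2\,U(u).
\]
When $m=0$, the scaling $u\mapsto\lambda^{3/2}u(\lambda t,\lambda x)$ preserves
both the equation and the mass. The \textit{Chandrasekhar mass} $M_c$ is the
largest number such that
\begin{equation}\label{GN}
 \frac12\,U(f)\le\frac{M(f)}{M_c}\,\|f\|_{\dot H^{1/2}}^2
 \qquad\text{for all }f\in H^{1/2}(\R^3).
\end{equation}

Lenzmann \cite{len} proved global well-posedness in $H^s$, $s\ge\frac12$, under
the condition
\begin{equation}\label{sub}
 \kappa=-1,\qquad\text{or}\qquad\kappa=1\ \text{ and }\ M(u_0)<M_c .
\end{equation}
Smooth focusing solutions of larger mass can blow up \cite{fl}, while small,
smooth and localized solutions exhibit modified scattering \cite{pus}.
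Well-posedness results with $s$ slightly below $\frac12$ appear in
\cite{co,coss}. The closest work to ours is that of Herr and Lenzmann
\cite{hl}. They proved local well-posedness for $s>\frac14$, and for $s>0$ in
the radial class. They also showed that for $s<\frac14$ there is no flow map on
$H^s$ which is $C^3$ at the origin. Solutions with $s<\frac12$ generally have
infinite energy, and to our knowledge it has remained open whether \eqref{sub}
prevents them from collapsing. We show that it does, down to and including
$s=\frac14$.

\begin{thm}\label{main}
Let $\frac14\le s<\frac12$, and let $u_0\in H^s(\R^3)$ satisfy \eqref{sub}.
Then \eqref{eq} has a unique global $H^s$ solution. For every $T>0$ the map
$u_0\mapsto u\in C([-T,T];H^s)$ is real analytic. Moreover, for all $t\in\R$
and $\epsilon>0$,
\begin{align}
 \|u(t)\|_{H^s}&\le C(1+|t|)^{\frac{s(1-2s)}{4s-1}+\epsilon}
 &&\text{if }s>\tfrac14,\label{poly}\\
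 \|u(t)\|_{H^{1/4}}&\le\exp\exp\left(C(1+|t|)^{1/2}\right)
 &&\text{if }s=\tfrac14.\label{dexp}
\end{align}
The constant $C$ depends only on $s,m,\epsilon$, an upper bound for
$\|u_0\|_{H^s}$ and, if $\kappa=1$, a lower bound for $M_c-M(u_0)$.
\end{thm}

The same argument gives information at every mass. The next statement is known
for finite energy solutions \cite{ll}. Its analogue for rough solutions of the
cubic Schr\"odinger equation goes back to \cite{crsw}.

\begin{thm}\label{conc}
Let $\kappa=1$, and let $u$ be an $H^{1/4}$ solution whose maximal forward time
of existence $T^*$ is finite. Then for every $r>0$
\[
 \limsup_{t\uparrow T^*}\ \sup_{y\in\R^3}\int_{|x-y|<r}|u(t,x)|^2\,dx\ge M_c .
\]
\end{thm}

We now fix the notation. We write $A\lesssim B$ if $A\le CB$, and $A\sim B$ if
also $B\lesssim A$. Constants may depend on $s$ and $m$. They never depend on
the time interval or on the parameter $N$ below. The Fourier transform is
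unitary, $D=-i\nabla$, and $\langle f,g\rangle=\int f\bar g$.

The letters $\lambda,\mu,\nu$ denote elements of $2^{\mathbb Z}$. A function
\textit{has frequency} $\lambda$ if its spatial Fourier transform is supported
in $\{\lambda/2\le|\xi|\le2\lambda\}$. We let $P_\lambda$ be the corresponding
smooth Littlewood--Paley operators, and put $f_\lambda:=P_\lambda f$.

For $J=[a,b]$ we set
\[
 \|f\|_{S(J)}:=\|f(a)\|_{L^2}+\|(i\partial_t-|D|)f\|_{L^1_t(J)L^2_x},\qquad
 \|f\|_{S^s(J)}:=\|\langle D\rangle^sf\|_{S(J)} .
\]
The norm $S(J)$ is invariant under spatial translations and dominates
$L_t^\infty(J)L^2_x$. Minkowski's inequality gives
\begin{equation}\label{orth}
 \sum_k\|\phi_k(D)f\|_{S(J)}^2\le
 \Big\|\sum_k|\phi_k|^2\Big\|_{L^\infty}\|f\|_{S(J)}^2 .
\end{equation}
Potentials are measured in the norm
\[
 \|V\|_{\Y}:=\|V\|_{L^\infty}+\|\nabla V\|_{L^3}.
\]

We use a variant of the $I$-method of Colliander, Keel, Staffilani, Takaoka and
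Tao \cite{ckstt}; see \cite{ck} for the nonrelativistic Hartree equation. Let
$N\ge2$ and $\sigma\in\{\frac18,s\}$. Fix a smooth, positive, radial function
$\theta_\sigma$ which equals $1$ for $|\xi|\le1$ and $|\xi|^{2\sigma-1}$ for
$|\xi|\ge2$. Put
\[
 q_\sigma(\xi):=\sqrt{m^2+|\xi|^2}\;\theta_\sigma(\xi/N),\qquad
 A_\sigma:=(1+q_\sigma(D))^{1/2},\qquad X_\sigma(f):=\|A_\sigma f\|_{L^2}^2 .
\]
Then
\begin{equation}\label{alpha}
 1+q_\sigma(\xi)\sim\langle\xi\rangle\,\alpha_\sigma(|\xi|),\qquad
 \alpha_\sigma(r):=\min(1,N/r)^{1-2\sigma}.
\end{equation}
Let $\Pi$ be the sharp Fourier projection onto $\{|\xi|\le N\}$, and let
$\Pi^\perp:=1-\Pi$. Our modified energies are
\begin{equation}\label{defE}
 \E_\sigma(f):=X_\sigma(f)-\frac\kappa2\,U(\Pi f).
\end{equation}
The quantities $X_\sigma$ are related to Sobolev norms as follows.

\begin{prop}[Sobolev norms and the quantities $X_\sigma$]\label{comp}
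We have
\begin{gather}
 X_{1/8}(f)\lesssim X_s(f)\lesssim N^{1-2s}\|f\|_{H^s}^2,\label{c1}\\
 \|\Pi f\|_{\dot H^{1/2}}^2\le X_\sigma(f),\qquad
 \|\Pi^\perp f\|_{L^2}^2\lesssim N^{-1}X_\sigma(f),\label{c2}\\
 \|f\|_{H^{s'}}^2\lesssim M(f)^{1-2s'}X_{1/8}(f)^{2s'}+N^{2s'-1}X_s(f),
 \qquad s'\in\{\tfrac14,s\}.\label{c3}
\end{gather}
\end{prop}

\begin{proof}
Apply Plancherel's theorem and \eqref{alpha}. In \eqref{c3}, estimate $\Pi f$
by interpolating between $L^2$ and $H^{1/2}$.
\end{proof}

Here is the plan of the paper. Sections \ref{sec:kt} and \ref{sec:len} collect
the dispersive and variational inequalities that we need. Section \ref{sec:gwp}
deduces both theorems from a local existence result and an almost conservation
law. These are proved in Sections \ref{sec:loc} and \ref{sec:acl}. Two points
require care.

The first is the size of the increment of $\E_\sigma$. It is essentially the
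work done by the Coulomb field of one pair of waves on the current of another
pair. The field kernel is odd, so either pair can be regarded as the source. We
always choose the pair containing the lowest frequency, and bound its field in
$L^1_tL^\infty_x$. On an interval of length about $X_{1/8}^{-1}$ this gives a
relative increment $O(X_{1/8}N^{-1}\log^2N)$. We can therefore reach time $T$
if $TX_{1/8}^2\log^2N$ is small compared with $N$. By \eqref{c1}, this can be
arranged when $s>\frac14$.

The second is the endpoint. There \eqref{c1} only gives
$X_{1/8}(u_0)\lesssim N^{1/2}$, and $N^{-1/2}X_{1/4}(u_0)$ may tend to zero
arbitrarily slowly. However, $N^{-1/2}X_{1/8}(u_0)$ is summable over dyadic
$N$. It is therefore $o(1/\log N)$ along a subsequence, which is exactly what
the condition above requires. This is the reason for using two energies. The
weaker one, $\E_{1/8}$, governs the increments of both. The stronger one,
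$\E_s$, keeps the solution in a space where the local theory applies.

\section{Summary of \cite{kt}}\label{sec:kt}

Let $\Omega$ be the intersection of $\{\lambda/2\le|\xi|\le2\lambda\}$ with a
cube of side $\mu\le32\lambda$. Let $\phi$ be a real bump function at scale
$\mu$, equal to $1$ on $\Omega$ and supported where $|\xi|\sim\lambda$. The
improved Strichartz estimates of Klainerman and Tataru rest on the bound
\begin{equation}\label{disp}
 \sup_x\Big|\int e^{ix\cdot\xi-it|\xi|}\phi(\xi)^2\,d\xi\Big|
 \lesssim\frac{\mu^3}{1+|t|\mu^2/\lambda}.
\end{equation}
For $\mu\sim\lambda$ this is the usual decay of three-dimensional waves. For
smaller $\mu$, rotate the center of the cube to the positive $\xi_1$ axis, fix
$\xi_1$, and write $(\xi_2,\xi_3)=\mu\zeta$. Then
$t|\xi|=t\xi_1+(t\mu^2/\lambda)\psi(\zeta)$, where $\psi$ has uniformly bounded
derivatives and a uniformly positive Hessian. Stationary phase in
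$\zeta\in\R^2$ gives \eqref{disp}.

We need the resulting endpoint estimate with a logarithmic loss. For
$\mu\sim\lambda$, compare \cite{jmr}.

\begin{prop}[Logarithmic Strichartz estimate on cubes]\label{str}
If the spatial Fourier transform of $f\in S(J)$ is supported in $\Omega$, then
\[
 \|f\|_{L^2_t(J)L^\infty_x}^2\lesssim
 \mu\lambda\log\left(1+|J|\mu^2/\lambda\right)\|f\|_{S(J)}^2 .
\]
\end{prop}

\begin{proof}
By $TT^*$ and Young's inequality, the squared norm of
$e^{-it|D|}\phi(D)\colon L^2\to L^2_t(J)L^\infty_x$ is bounded by the integral
of the right side of \eqref{disp} over $|t|\le|J|$. This proves the claim for
free waves. Duhamel's formula and Minkowski's inequality give the general case.
\end{proof}

\section{Summary of \cite{ly,len}}\label{sec:len}

Kato's inequality $|x|^{-1}\le\frac\pi2|D|$ gives
$\|V[f]\|_{L^\infty}\le\frac\pi2\|f\|_{\dot H^{1/2}}^2$. In particular
\eqref{GN} holds with $M_c\ge4/\pi$. In fact $M_c$ is the mass of a ground
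state of $|D|Q+Q=V[Q]Q$, although we shall not use this. Since
$|\nabla V[f]|\le|x|^{-2}*|f|^2$, the Hardy--Littlewood--Sobolev inequality
gives $\|\nabla V[f]\|_{L^3}\lesssim\|f\|_{L^3}^2$. By Sobolev embedding,
\begin{equation}\label{kato}
 \|V[f]\|_{\Y}\lesssim\|f\|_{\dot H^{1/2}}^2 .
\end{equation}
For Theorem \ref{conc} we need a standard localization of \eqref{GN}.

\begin{prop}[Local coercivity]\label{loccoer}
Let $r,M>0$ and $0<M'<M_c$. There are $\gamma\in(0,1)$ and $B\ge1$ such that
\[
 \tfrac12\,U(f)\le(1-\gamma)\|f\|_{\dot H^{1/2}}^2+B
\]
whenever $f\in H^{1/2}$, $M(f)\le M$ and $\sup_y\int_{|x-y|<r}|f|^2\le M'$.
\end{prop}

\begin{proof}
Choose $\chi\in C_c^\infty(\{|x|<r\})$ with $0\le\chi\le1$ and
$\int\chi^4>\frac{M'}{M_c}\int\chi^2$. Apply \eqref{GN} to $\chi(\cdot-y)f$ and
integrate in $y$. With $\Phi(z):=\int\chi(y)^2\chi(y+z)^2\,dy$, this yields
\[
 \frac12\iint\frac{\Phi(x-x')}{|x-x'|}|f(x)|^2|f(x')|^2\,dx\,dx'
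 \le\frac{M'}{M_c}\iint|\xi+\zeta|\,|\hat f(\xi)|^2|\hat\chi(\zeta)|^2
 \,d\xi\,d\zeta .
\]
The function $\Phi$ is Lipschitz, so the left side is at least
$\frac12U(f)\int\chi^4-C_\chi M^2$. The right side is at most
$\frac{M'}{M_c}\|f\|_{\dot H^{1/2}}^2\int\chi^2+C_\chi M$.
\end{proof}

\section{Proof of global well-posedness in $H^s(\R^3)$,
$\frac12>s\ge\frac14$}\label{sec:gwp}

The argument uses two propositions whose proofs are postponed. Throughout,
$\frac14\le s<\frac12$.

\begin{prop}[Modified local well-posedness]\label{lwp}
There is $c_0\in(0,1]$ with the following property. If $u(a)\in H^s$ and
$J=[a,b]$ satisfies
\begin{equation}\label{step}
 |J|\le c_0\left(1+\|u(a)\|_{H^{1/4}}\right)^{-4},
\end{equation}
then \eqref{eq} has a unique $H^s$ solution on $J$ with this initial value. It
conserves mass and depends analytically on $u(a)$. Moreover
\begin{equation}\label{lwpb}
 \|V[u]\|_{L^1_t(J)\Y}\le1,\qquad
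 \|A_\sigma u\|_{S(J)}^2\lesssim X_\sigma(u(a)),\quad\sigma\in\{\tfrac18,s\}.
\end{equation}
\end{prop}

\begin{prop}[Almost conservation law]\label{acl}
In the setting of Proposition \ref{lwp}, for $\sigma\in\{\frac18,s\}$,
\[
 \sup_{t\in J}\left|\E_\sigma(u(t))-\E_\sigma(u(a))\right|
 \lesssim\frac{\log^2N}{N}\,X_{1/8}(u(a))\,X_\sigma(u(a)).
\]
\end{prop}

Since $\overline{u(-t)}$ also solves \eqref{eq}, we consider positive times
only. Let $u$ be the maximal $H^s$ solution, defined on $[0,T^*)$. By
Proposition \ref{lwp}, if $T^*<\infty$ then $\|u(t)\|_{H^{1/4}}\to\infty$ as
$t\uparrow T^*$.

To treat both theorems together, we assume that there are $\gamma\in(0,1)$,
$B\ge1$ and $\eta>0$ such that, for all $N\ge2$ and $t\in[0,T^*)$,
\begin{equation}\label{H}
 \|\Pi^\perp u(t)\|_{L^2}\le\eta\quad\Longrightarrow\quad
 \frac\kappa2\,U(\Pi u(t))\le(1-\gamma)\|\Pi u(t)\|_{\dot H^{1/2}}^2+B .
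\end{equation}
Under \eqref{sub} this holds with $B=\eta=1$, by \eqref{GN} and the bound
$M(\Pi u(t))\le M(u_0)$. In this section constants may also depend on
$\gamma,B,\eta$ and on an upper bound for $\|u_0\|_{H^s}$. Fix $T\ge1$. We
proceed in three steps.

\begin{enumerate}
\item \textbf{Choice of the frequency}. Put $Z_\sigma:=X_\sigma(u_0)+B$. These
numbers depend on $N$, and \eqref{c1} gives
\begin{equation}\label{Z}
 1\le Z_{1/8}\lesssim Z_s\lesssim N^{1-2s}\le N^{1/2}.
\end{equation}
Let $\delta>0$ be a small constant, independent of $T$, which is fixed in the
next step. We look for $N\ge2$ such that
\begin{equation}\label{choice}
 T\,Z_{1/8}^2\,\frac{\log^2N}{N}\le\delta .
\end{equation}
If $s>\frac14$, then by \eqref{Z} we may take
$N=C_\epsilon T^{\frac1{4s-1}+\epsilon}$ for any $\epsilon>0$.

Now let $s=\frac14$. For $j\ge1$, let $d_j$ be the value of $N^{-1/2}Z_{1/8}$
at $N=2^j$. Summing two geometric series, we find
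\[
 \sum_{j\ge1}2^{-j/2}\langle\xi\rangle\min\left(1,2^j/|\xi|\right)^{3/4}
 \lesssim\langle\xi\rangle^{1/2}.
\]
Hence $\sum_jd_j\lesssim\|u_0\|_{H^{1/4}}^2+B\lesssim1$. Condition
\eqref{choice} holds for $N=2^j$ as soon as $jd_j\le(\delta/T)^{1/2}$. If this
fails for every $j\le j_0$, then
\[
 (\delta/T)^{1/2}\log j_0\le\sum_{j\le j_0}d_j\lesssim1 .
\]
So \eqref{choice} holds for some $N\le\exp\exp(CT^{1/2})$.

\item \textbf{Bootstrap}. By \eqref{GN} and \eqref{c2} we have
$\E_\sigma(u_0)\le C_0Z_\sigma$, where $C_0:=1+M(u_0)/M_c$. Let
$C_1:=(C_0+2)/\gamma$. We claim that
\begin{equation}\label{boot}
 X_\sigma(u(t))\le C_1Z_\sigma\qquad\text{for }\sigma\in\{\tfrac18,s\}
 \text{ and }t\in[0,T]\cap[0,T^*).
\end{equation}
This is true at $t=0$. By continuity, it suffices to prove it on an interval
$[0,T']\subset[0,T]\cap[0,T^*)$ on which both bounds hold with $2C_1$ in place
of $C_1$. On such an interval, \eqref{c3} and \eqref{Z} give
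\[
 \left(1+\|u(t)\|_{H^{1/4}}\right)^4\lesssim Z_{1/8}+N^{-1}Z_s^2
 \lesssim Z_{1/8}.
\]
We can thus divide $[0,T']$ into $O(TZ_{1/8})$ intervals satisfying
\eqref{step}. Adding the increments given by Proposition \ref{acl}, we obtain
\[
 \E_\sigma(u(t))\le C_0Z_\sigma+C\,T\,Z_{1/8}^2\,\frac{\log^2N}{N}\,Z_\sigma
 \le(C_0+C\delta)Z_\sigma .
\]
Also, by \eqref{c2} and \eqref{choice},
\[
 \|\Pi^\perp u(t)\|_{L^2}^2\lesssim N^{-1}Z_{1/8}\lesssim\delta .
\]
Choose $\delta$ so small that $C\delta\le1$ and
$\|\Pi^\perp u(t)\|_{L^2}\le\eta$. Then \eqref{H} and \eqref{c2} imply
\[
 \gamma X_\sigma(u(t))\le\E_\sigma(u(t))+B\le(C_0+2)Z_\sigma,
\]
which is \eqref{boot}.

\item \textbf{Return to the Sobolev norm}. From \eqref{c3}, \eqref{Z} and
\eqref{boot} we get
\[
 \|u(t)\|_{H^s}^2\lesssim Z_{1/8}^{2s}+N^{2s-1}Z_s\lesssim N^{2s(1-2s)},
 \qquad t\in[0,T]\cap[0,T^*).
\]
As $T$ is arbitrary, $T^*=\infty$. The values of $N$ found in the first step
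give \eqref{poly} and \eqref{dexp}. Uniqueness and analytic dependence on
bounded time intervals follow by iterating Proposition \ref{lwp}. This proves
Theorem \ref{main}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{conc}]
Suppose that the conclusion fails for some $r$. After moving the initial time
closer to $T^*$, we have $\int_{|x-y|<r}|u(t)|^2\le M''<M_c$ for all $y$ and
$t$. Choose $\eta>0$ with $M':=(\sqrt{M''}+\eta)^2<M_c$. If
$\|\Pi^\perp u(t)\|_{L^2}\le\eta$, then Proposition \ref{loccoer} applies to
$\Pi u(t)$. Hence \eqref{H} holds. The three steps above, with $s=\frac14$,
give $T^*=\infty$, a contradiction.
\end{proof}

\section{Proof of modified local well-posedness}\label{sec:loc}

We need two lemmas. The first will be used again in Section \ref{sec:acl}.

\begin{lem}[Bilinear estimates]\label{bil}
For $f,g\in S^{1/4}(J)$,
\begin{equation}\label{E1}
 \|V[f,g]\|_{L^1_t(J)\Y}\lesssim|J|^{1/2}\|f\|_{S^{1/4}(J)}\|g\|_{S^{1/4}(J)} .
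\end{equation}
If $|J|\le1$ and $f,g\in S(J)$ have frequencies $\lambda,\nu$, then
\begin{equation}\label{E2}
 \|\nabla V[f,g]\|_{L^1_t(J)L^\infty_x}\lesssim
 \min(\lambda,\nu)\log^2\left(2+\max(\lambda,\nu)\right)
 \|f\|_{S(J)}\|g\|_{S(J)} .
\end{equation}
\end{lem}

\begin{lem}[Product estimates]\label{prod}
For $0<s'\le\frac12$ and $\sigma\in\{\frac18,s\}$,
\[
 \|Vf\|_{H^{s'}}\lesssim_{s'}\|V\|_\Y\|f\|_{H^{s'}},\qquad
 \|A_\sigma(Vf)\|_{L^2}\lesssim\|V\|_\Y\|A_\sigma f\|_{L^2}.
\]
\end{lem}

We first deduce Proposition \ref{lwp}. Write \eqref{eq} as
\begin{equation}\label{eq2}
 (i\partial_t-|D|)u=(\Lambda-|D|)u-\kappa V[u]u .
\end{equation}
The symbol of $\Lambda-|D|$ lies in $[0,m]$. For $s'\in\{\frac14,s\}$ the two
lemmas give
\begin{equation}\label{tri}
 \|V[f,g]h\|_{L^1_t(J)H^{s'}}\lesssim
 |J|^{1/2}\|f\|_{S^{1/4}(J)}\|g\|_{S^{1/4}(J)}\|h\|_{S^{s'}(J)} .
\end{equation}
So if $c_0$ is small, the Duhamel map of \eqref{eq2} is a contraction on the
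ball of radius $2(1+\|u(a)\|_{H^{1/4}})$ in $S^{1/4}(J)$. By \eqref{E1}, its
fixed point satisfies $\|V[u]\|_{L^1_t(J)\Y}\le Cc_0^{1/2}\le1$. Every
$H^{1/4}$ solution belongs to $S^{1/4}$, so \eqref{tri} on short subintervals
gives uniqueness. Mass is conserved because $V[u]$ is real.

Now regard \eqref{eq2} as a linear equation with the given potential $V[u]$. By
Lemma \ref{prod}, it is uniquely solvable in $C(J;H^{s'})$ for both values of
$s'$. Hence $u$ is an $H^s$ solution. The same lemma and Gronwall's inequality
give $\|u\|_{S^s(J)}\lesssim\|u(a)\|_{H^s}$ and the second bound in
\eqref{lwpb}. Finally, on subintervals whose length depends only on
$\|u(a)\|_{H^s}$, the Duhamel map is a polynomial contraction in $S^s$. This
gives analytic dependence.

\subsection{Proof of Lemma \ref{bil}}

Write $\tau:=|J|$ and $\ell(x):=\log(1+\tau x)$. Then
$\ell(x)\lesssim(\tau x)^{1/2}$ and $\ell(x)\lesssim(\tau x)^{1/4}$ for all
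$x>0$.

Let $f,g$ have frequencies $\lambda,\nu$ and norm one in $S(J)$. Since
$V[g,f]=\overline{V[f,g]}$, we may assume $\nu\le\lambda$. Put
\[
 \beta_\mu:=\|P_\mu(f\bar g)\|_{L^1_t(J)L^\infty_x}.
\]
We also have $\|P_\mu(f\bar g)\|_{L^1_t(J)L^1_x}\lesssim\tau$. By H\"older's
inequality, the $L^1_t(J)L^3_x$ norm of $P_\mu(f\bar g)$ is
$O(\tau^{1/3}\beta_\mu^{2/3})$. Convolution with $|x|^{-1}$ is a constant
multiple of $|D|^{-2}$, so
\begin{align}
 \|V[f,g]\|_{L^1_t(J)\Y}&\lesssim
 \sum_\mu\left(\mu^{-2}\beta_\mu+\mu^{-1}\tau^{1/3}\beta_\mu^{2/3}\right),
 \label{s1}\\
 \|\nabla V[f,g]\|_{L^1_t(J)L^\infty_x}&\lesssim\sum_\mu\mu^{-1}\beta_\mu .
 \label{s2}
\end{align}
We distinguish two cases.

\begin{itemize}
\item \textbf{Case 1}: $\nu\le\lambda/8$. Only $\mu\sim\lambda$ contributes.
Proposition \ref{str}, applied to whole annuli, gives
\[
 \beta_\mu\lesssim\lambda\nu\,\ell(\lambda)^{1/2}\ell(\nu)^{1/2}.
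\]
Thus \eqref{s2} is $O(\nu\ell(\lambda))$, which implies \eqref{E2}. In
\eqref{s1} we use $\ell(x)\lesssim(\tau x)^{1/2}$ for the first term and
$\ell(x)\lesssim(\tau x)^{1/4}$ for the second. We obtain
\[
 \|V[f,g]\|_{L^1_t(J)\Y}\lesssim\tau^{1/2}(\lambda\nu)^{1/4}
 \left(\frac\nu\lambda+\Big(\frac\nu\lambda\Big)^{1/2}\right).
\]

\item \textbf{Case 2}: $\nu\ge\lambda/4$. Only $\mu\le8\lambda$ contributes.
Split $f$ and $g$ by sharp Fourier projections along a grid of cubes of side
$\mu$. In $P_\mu(f\bar g)$ each cube interacts with $O(1)$ others. Proposition
\ref{str}, the Cauchy--Schwarz inequality and \eqref{orth} give
\[
 \beta_\mu\lesssim\mu\lambda\log(1+y_\mu^2),\qquad
 y_\mu:=\mu(\tau/\lambda)^{1/2}.
\]
The $y_\mu$ form a geometric sequence of ratio $2$, and
$y_\mu\le8(\tau\lambda)^{1/2}$. Hence \eqref{s2} is
$O(\lambda\log^2(2+\tau\lambda))$, which implies \eqref{E2}. The right side of
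\eqref{s1} is bounded by a constant times
\[
 (\tau\lambda)^{1/2}\sum_\mu\left(\frac{\log(1+y_\mu^2)}{y_\mu}
 +\frac{\log^{2/3}(1+y_\mu^2)}{y_\mu^{1/3}}\right)\lesssim(\tau\lambda)^{1/2}.
\]
\end{itemize}

For general $f,g$, the two cases together show that
\[
 \|V[f_\lambda,g_\nu]\|_{L^1_t(J)\Y}\lesssim\tau^{1/2}
 \min\Big(\frac\nu\lambda,\frac\lambda\nu\Big)^{1/2}
 \lambda^{1/4}\|f_\lambda\|_{S(J)}\;\nu^{1/4}\|g_\nu\|_{S(J)} .
\]
Schur's test and \eqref{orth} now give \eqref{E1}.

\subsection{Proof of Lemma \ref{prod}}

By the embedding $\dot H^1\subset L^6$,
\[
 \|Vf\|_{L^2}\le\|V\|_\Y\|f\|_{L^2},\qquad
 \|\nabla(Vf)\|_{L^2}\lesssim\|V\|_\Y\|\nabla f\|_{L^2}.
\]
Put $[f]_\lambda:=\|\min(1,|D|/\lambda)f\|_{L^2}$. Split $f=f'+f''$ sharply
into frequencies below and above $\lambda$. Then
\[
 [Vf]_\lambda\le\lambda^{-1}\|\nabla(Vf')\|_{L^2}+\|Vf''\|_{L^2}
 \lesssim\|V\|_\Y\,[f]_\lambda .
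\]
Summing geometric series gives, uniformly in $N$,
\[
 \|f\|_{H^{s'}}^2\sim\|f\|_{L^2}^2+\sum_{\lambda\ge1}\lambda^{2s'}[f]_\lambda^2,
 \qquad
 X_\sigma(f)\sim\|f\|_{L^2}^2+
 \sum_{\lambda\ge1}\lambda\alpha_\sigma(\lambda)[f]_\lambda^2 .
\]
Both estimates follow.

\section{Proof of the almost conservation law}\label{sec:acl}

As in \cite{cr}, we estimate the increment through bounds for free waves and
the $L^1_tL^2_x$ norm of the nonlinearity, without $X^{s,b}$ spaces.

Fix $\sigma\in\{\frac18,s\}$, and write $\alpha:=\alpha_\sigma$ and
$p:=q_\sigma-m$. The symbol $p$ is real and radial. It satisfies, uniformly in
$N$,
\begin{equation}\label{symb}
 |\nabla^kp(\xi)|\lesssim_k|\xi|^{1-k}\alpha(|\xi|),\qquad\xi\ne0,\ k\ge0 .
\end{equation}
Define
\begin{align*}
 G(f,g)&:=-i\left(\bar g\,p(D)f-f\,\overline{p(D)g}\right),\\
 \Q(f_1,f_2,f_3,f_4)&:=\int_J\int_{\R^3}V[f_1,f_2]\,G(f_3,f_4)\,dx\,dt,
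\end{align*}
and let $\Q(f):=\Q(f,f,f,f)$. The spatial integral is understood as a pairing
of $H^{-\sigma}$ with $H^\sigma$. By Lemmas \ref{bil} and \ref{prod}, $\Q$ is
continuous on $S^s(J)^4$ for each $N$. Note that $G$ is unchanged when a real
constant is added to $p$.

Let $w:=\Pi u$, $V:=V[u]$ and $W:=V[w]$. The map $t\mapsto e^{it\Lambda}u(t)$
is absolutely continuous in $H^s$, so
\[
 \frac d{dt}X_\sigma(u)=2\kappa\im\langle q_\sigma(D)u,Vu\rangle
 =\kappa\int V\,G(u,u)\,dx .
\]
Next, $w_t=-i\Lambda w+i\kappa\Pi(Vu)$ and $\Lambda w=q_\sigma(D)w$. Therefore
\[
 \frac d{dt}\,\frac12U(w)=\int W\,\partial_t|w|^2\,dx
 =\int W\,G(w,w)\,dx-2\kappa\im\langle\Pi(Vu),Ww\rangle .
\]
Combining these identities with \eqref{defE}, we get
\begin{equation}\label{inc}
 \E_\sigma(u(b))-\E_\sigma(u(a))=\kappa\left(\Q(u)-\Q(w)\right)
 +2\int_J\im\langle\Pi(Vu),Ww\rangle\,dt .
\end{equation}
Set
\[
 \mathcal N:=\|A_{1/8}u\|_{S(J)}^2\,\|A_\sigma u\|_{S(J)}^2 .
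\]
We shall prove the quadrilinear estimate
\begin{equation}\label{quad}
 |\Q(u)-\Q(w)|\lesssim\frac{\log^2N}{N}\,\mathcal N
\end{equation}
and the sextilinear estimate
\begin{equation}\label{sext}
 \int_J\left|\im\langle\Pi(Vu),Ww\rangle\right|dt\lesssim\frac1N\,\mathcal N .
\end{equation}
Proposition \ref{acl} follows from these two bounds, \eqref{inc} and
\eqref{lwpb}, applied on each interval $[a,t]\subset J$.

\subsection{Proof of the quadrilinear estimate}

We begin with a single dyadic block.

\begin{lem}\label{block}
Let $|J|\le1$, and let $f_j\in S(J)$ have frequency $\lambda_j$ for
$1\le j\le4$. Let $n_1\ge n_2\ge n_3\ge n_4$ be these frequencies in decreasing
order. Then
\[
 |\Q(f_1,f_2,f_3,f_4)|\lesssim\alpha(n_3)\,n_4\,\log^2(2+n_1)
 \prod_{j=1}^4\|f_j\|_{S(J)} .
\]
\end{lem}

\begin{proof}
Since $\nabla|x|^{-1}$ is odd,
\[
 \int\nabla V[f_1,f_2]\,f_3\bar f_4\,dx=-\int\nabla V[f_3,f_4]\,f_1\bar f_2\,dx .
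\]
Apply \eqref{E2} to a pair containing the frequency $n_4$, and place the
product of the other pair in $L^\infty_tL^1_x$. This gives
\begin{equation}\label{model}
 \Big|\int_J\int\nabla V[f_1,f_2]\,f_3\bar f_4\,dx\,dt\Big|
 \lesssim n_4\log^2(2+n_1)\prod_{j=1}^4\|f_j\|_{S(J)} .
\end{equation}
The right side does not change when the $f_j$ are translated in space. Let
$\lambda:=\max(\lambda_3,\lambda_4)$ and $V_{12}:=V[f_1,f_2]$. Since
$\lambda\ge n_3$ and $\alpha$ is nonincreasing, it suffices to reduce $\Q$ to
\eqref{model} at the cost of a factor $\alpha(\lambda)$.

\begin{itemize}
\item \textbf{Case 1}: $\min(\lambda_3,\lambda_4)\ge\lambda/4$. We may multiply
$p$ by a smooth radial cutoff to $|\xi|\sim\lambda$ without changing
$G(f_3,f_4)$. The resulting operator has a real, even convolution kernel $k$.
By \eqref{symb}, $\int|y|\,|k(y)|\,dy\lesssim\alpha(\lambda)$. We have
\[
 \int V_{12}\,G(f_3,f_4)\,dx=-i\iint k(y)\left(V_{12}(x)-V_{12}(x-y)\right)
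 f_3(x-y)\overline{f_4(x)}\,dx\,dy .
\]
Write $V_{12}(x)-V_{12}(x-y)=\int_0^1y\cdot\nabla V_{12}(x-\vartheta y)\,
d\vartheta$, and apply \eqref{model} for each $y$ and $\vartheta$.

\item \textbf{Case 2}: $\min(\lambda_3,\lambda_4)\le\lambda/8$. The Fourier
transform of $G(f_3,f_4)$ is supported where $|\xi|\sim\lambda$. We may
therefore replace $V_{12}$ by $\sum_{l=1}^3k_l*\partial_lV_{12}$, for suitable
kernels with $\|k_l\|_{L^1}\lesssim\lambda^{-1}$. The function $r\alpha(r)$ is
increasing, so \eqref{symb} gives
\[
 \|p(D)f_j\|_{S(J)}\lesssim\lambda\alpha(\lambda)\|f_j\|_{S(J)},\qquad j=3,4 .
\]
Now apply \eqref{model} to each of the two terms of $G$.\qedhere
\end{itemize}
\end{proof}

Expand $\Q(u)$ and $\Q(w)$ into dyadic blocks. Those with $n_1\le N/2$ cancel,
because $u_\lambda=w_\lambda$ for $\lambda\le N/2$. A block vanishes unless
$n_2\sim n_1$. Let $b_\lambda:=\|u_\lambda\|_{S(J)}$, which also bounds
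$\|w_\lambda\|_{S(J)}$, and let
$e_\lambda:=(\lambda\alpha(\lambda))^{1/2}b_\lambda$. Since
$\alpha(n_3)\le\alpha(n_4)$,
\[
 \alpha(n_3)\,n_4\,b_{n_3}b_{n_4}\le(n_4/n_3)^{1/2}\,e_{n_3}e_{n_4}.
\]
By Lemma \ref{block},
\[
 |\Q(u)-\Q(w)|\lesssim
 \Big(\sum_{n_1\sim n_2\gtrsim N}\log^2(2+n_1)\,b_{n_1}b_{n_2}\Big)
 \Big(\sum_{n_4\le n_3}(n_4/n_3)^{1/2}\,e_{n_3}e_{n_4}\Big).
\]
By Schur's test and \eqref{orth}, the second factor is
$O(\|A_\sigma u\|_{S(J)}^2)$. For $\lambda\gtrsim N$ we have
\[
 \log^2(2+\lambda)\lesssim(\lambda/N)^{1/4}\log^2N
 \sim\frac{\log^2N}{N}\,\lambda\,\alpha_{1/8}(\lambda).
\]
So the first factor is $O(N^{-1}\log^2N\,\|A_{1/8}u\|_{S(J)}^2)$, by the
Cauchy--Schwarz inequality and \eqref{orth}. This proves \eqref{quad}.

\subsection{Proof of the sextilinear estimate}

Write $u=w+\Pi^\perp u$. The potentials $V$ and $W$ are real, so
$\langle Vw,Ww\rangle$ is real. It follows that
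\[
 \im\langle\Pi(Vu),Ww\rangle
 =\im\left\langle\Pi^\perp u,\,\Pi^\perp\big(V\,\Pi(Ww)\big)\right\rangle
 -\im\left\langle\Pi^\perp(Vw),\,\Pi^\perp(Ww)\right\rangle .
\]
Each projection $\Pi^\perp$ gains a factor $N^{-1/2}$ by \eqref{c2}. Since
$\Pi$ does not increase $X_\sigma$, Lemma \ref{prod} gives
\[
 \left|\im\langle\Pi(Vu),Ww\rangle\right|
 \lesssim N^{-1}\|V\|_\Y\,\|W\|_\Y\,X_\sigma(u)
\]
at almost every time. By \eqref{kato} and \eqref{c2},
$\|W\|_\Y\lesssim X_{1/8}(u)$. Integrating over $J$ and using
$\|V\|_{L^1_t(J)\Y}\le1$, we obtain \eqref{sext}.

\end{document}
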